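\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Relaxation times of Ising ferromagnets: Monotonicity up to powers of the susceptibility and of $\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the Glauber dynamics of two zero-field Ising ferromagnets on $n$ sites with couplings $J\le J'$. Peres conjectured that $\trel(J)\le\trel(J')$. We prove this inequality up to a factor $C(\Delta\chi)^{10}\log^3n$, where $\chi$ is the susceptibility and $\Delta$ measures the interaction at one site. For transitive $J'$ we obtain $\trel(J)\le C\,\trel(J')^{31}\log^3n$ with a universal constant. On transitive graphs, polylogarithmic and subpolynomial relaxation therefore survive any increase of the temperature and any deletion of edges. The exact conjecture remains open.
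\end{abstract}

\noindent{\bf AMS subject classification:} 82C20, 60J27, 60K35.

\smallskip
\noindent{\bf Keywords:} Ising model, Glauber dynamics, spectral gap, monotonicity, random-cluster model.

\section{Introduction}

Monotonicity in the couplings is a basic tool in the equilibrium theory of ferromagnets. By the Griffiths inequalities \cite{Gi70}, a bound on the correlations of one system is also a bound at all higher temperatures and on all subgraphs.

One would like to transfer bounds on the Glauber dynamics in the same way. Peres conjectured that, in zero field, the relaxation time is an increasing function of every coupling on every finite graph, see \cite[Conjecture 2]{Na03} and \cite{BKMP05,LP17}. This was proved for cycles by Nacu \cite{Na03}, and for the temperature of the mean-field model by Kargin \cite{Ka11}. Peres and Winkler \cite{PW13} compared mixing times for subgraphs attached at a single vertex. Shirai \cite{Sh10} showed that the expected spin at a fixed time, started from all plus, need not be monotone.

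For general graphs, the comparisons available in the literature are exponential. Comparing the two Gibbs measures directly costs a factor exponential in the total change of the couplings. The log-Sobolev inequality of Bauerschmidt and Dagallier \cite{BD24}, which builds on \cite{DSS23}, does much better: for bounded interactions it bounds the relaxation time by $e^{C\chi}$, and the susceptibility $\chi$ is monotone. On transitive graphs it follows that a \emph{bounded} relaxation time is inherited by weaker couplings. Once $\chi$ is much larger than $\log n$, however, this bound is not even polynomial in the number $n$ of sites. This leaves the following qualitative form of the conjecture.

{\em If the dynamics on a transitive graph relaxes in polylogarithmic, or subpolynomial, time, does it still do so after the couplings are lowered?}

Theorem \ref{thm:transitive} shows that it does, with no assumption on the degree or the temperature. It follows from Theorem \ref{thm:main}, a comparison on arbitrary graphs whose loss is polynomial in $\chi$ and $\log n$. We do not prove the exact conjecture.

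The difficulty is that a direct comparison of the two systems only controls the correlations of a slow observable with single spins. These may be tiny, for instance if the observable counts rare droplets. We therefore reveal random-cluster components one at a time, and charge the variance released by each of them to single-spin correlations in the system that remains.

In Section \ref{sec:model} we define the dynamics and state the theorems, together with three propositions on which they rest. Section \ref{sec:proofs} first deduces the theorems and then proves the propositions. Two appendices treat increasing eigenfunctions and the tail of the cluster size.

\section{Model and main results}\label{sec:model}

\subsection{The Ising model and its heat-bath dynamics}

Let $V$ be a set of $n\ge2$ sites. A \emph{coupling} is a symmetric matrix $J=(J_{xy})_{x,y\in V}$ with non-negative entries and zero diagonal. Its \emph{edges} are the pairs with $J_{xy}>0$. The Gibbs measure on $\{-1,1\}^V$ is
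\[
\mu_J(\sigma):=\frac1{Z_J}\exp\Big(\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y\Big).
\]
Let $P_x$ be the conditional expectation under $\mu_J$ given all spins except $\sigma_x$, and let $D_x:=I-P_x$. The heat-bath dynamics has generator $L_J:=-\sum_xD_x$. Its Dirichlet form and \emph{relaxation time} are
\[
\cE_J(f):=\sum_x\mu_J\big((D_xf)^2\big),\qquad
\trel(J):=\sup_{f\text{ non-constant}}\frac{\Var_{\mu_J}(f)}{\cE_J(f)} .
\]
For the discrete-time chain, all relaxation times are multiplied by $n$. We often use the projection property
\begin{equation}\label{eq:proj}
\mu_J\big((D_xf)^2\big)\le\mu_J\big((f-h)^2\big)\qquad\text{if $h$ does not depend on $\sigma_x$.}
\end{equation}
The \emph{susceptibility} and the \emph{interaction strength} are
\[
\chi(J):=\max_x\sum_y\mu_J(\sigma_x\sigma_y),\qquad
\Delta(J):=1+\max_x\sum_y\big(e^{2J_{xy}}-1\big).
\]
The numbers $\trel(J)$, $\chi(J)$ and $\Delta(J)$ are all at least $1$. The word \emph{increasing} is meant in the weak sense, for the coordinatewise order.

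\subsection{Comparison of relaxation times}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that for all couplings $J\le J'$ on $n\ge2$ sites,
\[
\trel(J)\le C\,\big(\Delta(J)\,\chi(J')\big)^{10}\,(\log n)^3\;\trel(J').
\]
\end{theorem}

In particular, for bounded interactions the conjecture holds up to a factor $n^{o(1)}$ whenever $\chi(J')=n^{o(1)}$. Call a coupling \emph{transitive} if it is invariant under a transitive group of permutations of $V$.

\begin{theorem}\label{thm:transitive}
There is a universal constant $C$ such that for every transitive coupling $J'$ and every coupling $J\le J'$, transitive or not,
\begin{enumerate}[(a)]
\item $\trel(J)\le C\,\Delta(J)^{10}\,\trel(J')^{11}(\log n)^3$,
\item $\trel(J)\le C\,\trel(J')^{31}(\log n)^3$.
\end{enumerate}
\end{theorem}

We have not optimized the exponents. From now on we fix $J\le J'$ and write
\[
\tau:=\trel(J'),\quad \chi:=\chi(J'),\quad\Delta:=\Delta(J),\quad
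G_{xy}:=\mu_J(\sigma_x\sigma_y),\quad v_{xy}:=e^{2J_{xy}}-1 .
\]
By the Griffiths inequalities, $G$ has non-negative entries and row sums at most $\chi$. Its operator norm is thus at most $\chi$.

\subsection{Correlations with single spins in subsystems}

For $\alpha\in[0,\infty)^V$ and a coupling $K$, put $H_\alpha:=\sum_x\alpha_x\sigma_x$ and let
\[
\Lambda_K(\alpha):=\sup_{g\ne0}\frac{\mu_K(H_\alpha g^2)-\cE_K(g)}{\mu_K(g^2)}
\]
be the largest eigenvalue of $L_K+H_\alpha$.

\begin{proposition}\label{prop:FK}
If $K\le K'$, then $\Lambda_K(\alpha)\le\Lambda_{K'}(\alpha)$.
\end{proposition}

For $W\subseteq V$, let $\mu_W$ and $\cE_W$ be the Gibbs measure and the Dirichlet form of the restriction of $J$ to $W$. The relaxation time of $J'$ enters our argument only through the following consequence.

\begin{lemma}\label{lem:spin}
Let $W\subseteq V$ and $g:\{-1,1\}^W\to\mathbb R$.
\begin{enumerate}[(a)]
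\item If $g$ is increasing, then $\sum_{z\in W}\mu_W(g\sigma_z)^2\le\chi\tau\,\cE_W(g)$.
\item For all $z\in W$, $\ \mu_W(g^2\sigma_z)\le2\big(\tau\,\cE_W(g)\,\mu_W(g^2)\big)^{1/2}$.
\end{enumerate}
\end{lemma}

\subsection{Large and small clusters}

Sample $\sigma$ from $\mu_J$, and open each edge $xy$ with $\sigma_x=\sigma_y$ independently with probability $1-e^{-2J_{xy}}$. The set $\omega$ of open edges has the random-cluster law. Given $\omega$, its components, the \emph{clusters}, carry independent uniform signs \cite[Section 1.4]{Gr06}. We write $\bE$ for the expectation in this Edwards--Sokal coupling. Set
\[
s_0:=\frac1{8\Delta\chi^2},\qquad k:=\Big\lceil\frac2{s_0}\log(32n)\Big\rceil,\qquad
\lambda_0:=\frac1{10^5\Delta^8\chi^6k^2\tau},
\]
and let $\cL$ be the event that some cluster has at least $k$ sites. The next two estimates form the core of the paper. The first says that a slow observable cannot be carried by large clusters. The second is a Poincar\'e inequality in their absence.

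\begin{proposition}\label{prop:large}
If $g\ge0$ is increasing and $\cE_J(g)\le\lambda_0\,\mu_J(g^2)$, then
\[
\bE[g^2;\cL]\le\tfrac14\mu_J(g^2).
\]
\end{proposition}

\begin{proposition}\label{prop:small}
If $f$ is increasing and $\mu_J(f)=0$, then
\[
\bE[f^2;\cL^c]\le6\Delta^5\chi^3k^2(1+\log n)\,\tau\,\cE_J(f).
\]
\end{proposition}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:transitive}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\lambda:=1/\trel(J)$ and note that $k\le C\Delta\chi^2\log n$. If $\lambda>\lambda_0$, then $\trel(J)\le C(\Delta\chi)^{10}(\log n)^2\tau$. So assume $\lambda\le\lambda_0$.

By Lemma \ref{lem:eigen} there is an increasing $f$ with $-L_Jf=\lambda f$, $\mu_J(f)=0$ and $\mu_J(f^2)=1$. Since $(a_+-b_+)^2\le(a-b)(a_+-b_+)$ for real $a,b$, we have
\[
\cE_J(f_+)\le\cE_J(f,f_+)=\lambda\,\mu_J(f_+^2).
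\]
Hence Proposition \ref{prop:large} applies to $f_+$. It also applies to the positive part of the increasing eigenfunction $\sigma\mapsto-f(-\sigma)$. As $(\sigma,\omega)$ and $(-\sigma,\omega)$ have the same law, adding the two bounds gives $\bE[f^2;\cL]\le\frac14$. Proposition \ref{prop:small} now yields
\[
\tfrac34\le6\Delta^5\chi^3k^2(1+\log n)\,\tau\lambda ,
\]
and so $\trel(J)\le C(\Delta\chi)^7(\log n)^3\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transitive}]
Under $\mu_{J'}$, the function $\sum_x\sigma_x$ has variance $n\chi$, by transitivity, and Dirichlet form at most $n$. Thus $\chi\le\tau$, which gives (a).

For (b), fix $x\ne y$ and put $\theta:=\tanh J_{xy}$, $W:=\{x,y\}$ and $g:=(2+\sigma_x+\sigma_y)/4$. Then
\[
\mu_W(g^2\sigma_x)=\frac{1+\theta}4,\qquad\mu_W(g^2)\le\frac12,\qquad\cE_W(g)=\frac{1-\theta^2}8 .
\]
Lemma \ref{lem:spin}(b) gives $e^{2J_{xy}}=\frac{1+\theta}{1-\theta}\le4\tau$. By the Griffiths inequalities $\theta\le G_{xy}$, so $v_{xy}=\theta(e^{2J_{xy}}+1)\le5\tau G_{xy}$. Therefore $\Delta\le1+5\tau(\chi-1)\le5\tau^2$, and (b) follows from (a).
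\end{proof}

\subsection{A rearrangement, proofs of Proposition \ref{prop:FK} and Lemma \ref{lem:spin}}

We duplicate the system as in \cite{Gi70} and flip clusters of the doubled system. See \cite{EHL26} for a recent use of such flips.

Fix a coupling $K$ and sites $i\ne j$. Let $\mu_=$ and $\mu_{\ne}$ be $\mu_K$ conditioned on $\sigma_i=\sigma_j$ and on $\sigma_i\ne\sigma_j$. Neither depends on $K_{ij}$, so in the following construction we take $K_{ij}=0$.

Let $\eta\sim\mu_{\ne}$, and let $B$ contain each pair $xy$ with probability $1-e^{-4K_{xy}}$, all independently. For a configuration $\sigma$ put
\[
\varpi:=\{xy\in B:\ \sigma_x=\sigma_y,\ \eta_x=\eta_y\}.
\]
Let $C_i,C_j$ be the components of $i,j$ in $\varpi$, and let $\sigma^C$ denote $\sigma$ flipped on $C$. For a function $g$, define the random function
\[
g^*(\sigma):=\begin{cases}
g(\sigma)&\text{if }\sigma_i\ne\sigma_j,\\
\max\{g(\sigma^{C_i}),g(\sigma^{C_j})\}&\text{if }\sigma_i=\sigma_j=1,\\
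\min\{g(\sigma^{C_i}),g(\sigma^{C_j})\}&\text{if }\sigma_i=\sigma_j=-1.
\end{cases}
\]

\begin{lemma}\label{lem:star}
Let $\sigma$ be independent of $(\eta,B)$, with law any mixture of $\mu_=$ and $\mu_{\ne}$. Let $E$ be the joint expectation. For all functions $g,h$ and all $x\in V$:
\begin{enumerate}[(a)]
\item $E[g^*]=\mu_{\ne}(g)$ and $E[\sigma_xg^*]\ge\mu_{\ne}(\sigma_xg)$.
\item $E[(g^*-h^*)^2]\le\mu_{\ne}((g-h)^2)$.
\item If $h$ is increasing and does not depend on $\sigma_x$, then $h^*$ is non-increasing in $\sigma_x$, for every $(\eta,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) it suffices to treat $\sigma\sim\mu_=$. Consider triples $(\sigma,\eta,\varpi)$ in which $\sigma$ and $\eta$ are instead independent samples of $\mu_K$. The weight of a triple is a product over pairs $xy$. A pair in $\varpi$ contributes
\[
(e^{2K_{xy}}-e^{-2K_{xy}})\one\{\sigma_x=\sigma_y,\ \eta_x=\eta_y\}.
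\]
Any other pair contributes $e^{-2K_{xy}}$ if $\sigma_x\eta_x=\sigma_y\eta_y$, and $1$ otherwise. Flipping both $\sigma$ and $\eta$ on a component of $\varpi$, with $\varpi$ fixed, thus preserves the weight.

On the event $\sigma_i\eta_i\ne\sigma_j\eta_j$ the sets $C_i,C_j$ are disjoint. Their flips partition this event into orbits of four triples of equal weight. Denote the first entries in an orbit by $\sigma^{++},\sigma^{+-},\sigma^{-+},\sigma^{--}$, according to $(\sigma_i,\sigma_j)$.

Choose an orbit with probability proportional to its weight. A uniform choice between its triples $++$ and $--$ gives $(\sigma,\eta)\sim\mu_=\otimes\mu_{\ne}$, together with the corresponding $\varpi$. A uniform choice between $\sigma^{+-}$ and $\sigma^{-+}$ gives a sample of $\mu_{\ne}$.

The values of $g^*$ at $++$ and $--$ are the numbers $g(\sigma^{+-})$ and $g(\sigma^{-+})$, sorted in decreasing order. This gives the equality in (a). It also gives (b), because sorting two vectors does not increase their Euclidean distance. If $x\notin C_i\cup C_j$, then $\sigma_x$ is constant on the orbit, which then contributes equally to both sides of the inequality in (a). Otherwise $\sigma_x^{++}=1$, $\sigma_x^{--}=-1$ and $\sigma^{+-}_x=-\sigma^{-+}_x$, and the inequality on this orbit reads
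\[
|g(\sigma^{+-})-g(\sigma^{-+})|\ge\pm\big(g(\sigma^{+-})-g(\sigma^{-+})\big).
\]

For (c), let $\hat\sigma$ arise from $\sigma$ by raising the spin at $x$. Suppose first that $x\notin\{i,j\}$. If $\sigma_i\ne\sigma_j$, then $h^*$ does not change. If $\sigma_i=\sigma_j=1$, then $C_i$ and $C_j$ can only grow, and they are flipped down. If $\sigma_i=\sigma_j=-1$, they can only shrink, and they are flipped up. In both cases the two flipped configurations can only decrease on $V\setminus\{x\}$, so $h^*(\hat\sigma)\le h^*(\sigma)$.

Now let $x=i$, the case $x=j$ being symmetric. If $\sigma_j=1$, then $h^*(\hat\sigma)\le h(\hat\sigma)=h(\sigma)=h^*(\sigma)$. If $\sigma_j=-1$, then $h^*(\hat\sigma)=h(\hat\sigma)=h(\sigma)\le h^*(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:FK}]
We may assume that $K$ and $K'$ differ only at one pair $ij$. Then $\mu_K$ is a mixture of $\mu_{K'}$ and $\mu_{\ne}$. Write $H:=H_\alpha$ and $\Lambda':=\Lambda_{K'}(\alpha)$. Let $g$ and $u$ be the positive principal eigenfunctions of $L_K+H$ and $L_{K'}+H$. Both are increasing by Lemma \ref{lem:eigen}. Let $g_x:=P_xg$, computed under $\mu_K$, and $u_x:=P_xu$, computed under $\mu_{K'}$. Put
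\[
\Phi:=(H-\Lambda')g^2-\sum_x(g-g_x)^2 .
\]
Then $\mu_K(\Phi)=(\Lambda_K(\alpha)-\Lambda')\mu_K(g^2)$, and $\mu_{K'}(\Phi)\le0$ by \eqref{eq:proj}. It remains to prove $\mu_{\ne}(\Phi)\le0$.

We use Lemma \ref{lem:star} with $\sigma\sim\mu_{K'}$. Since $(g^2)^*=(g^*)^2$ and $H-\Lambda'=\sum_x(1-u_x/u)$, part (a) gives
\[
\mu_{\ne}\big((H-\Lambda')g^2\big)\le\sum_xE\Big[(g^*)^2\Big(1-\frac{u_x}u\Big)\Big].
\]
By the inequality of arithmetic and geometric means,
\[
(g^*)^2\Big(1-\frac{u_x}u\Big)\le(g^*-g_x^*)^2+(g_x^*)^2\,\frac{u-u_x}{u_x},
\]
where $g_x^*:=(g_x)^*$. Given $(\eta,B)$ and the spins off $x$, the mean of the last term is $u_x^{-1}$ times the conditional covariance of $(g^*_x)^2$ and $u$. This is non-positive, since $u$ is increasing and the positive function $g_x^*$ is non-increasing in $\sigma_x$ by (c). By (b), $E[(g^*-g_x^*)^2]\le\mu_{\ne}((g-g_x)^2)$. Summing over $x$ gives $\mu_{\ne}(\Phi)\le0$.
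\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spin}]
Let $K$ equal $J$ inside $W$ and vanish elsewhere. Then $K\le J'$, and $\mu_K,\cE_K$ agree with $\mu_W,\cE_W$ on functions of the spins in $W$. Below, norms are taken in $L^2(\mu_{J'})$, and a function $\varphi$ of norm one is written as $a+\psi$ with $a$ constant and $\mu_{J'}(\psi)=0$.

(a) Let $H=H_\alpha$. For small $t>0$,
\[
t\mu_{J'}(H\varphi^2)-\cE_{J'}(\varphi)\le2t\|H\|\|\psi\|-\big(\tau^{-1}-t\max|H|\big)\|\psi\|^2 .
\]
As $\|H\|^2\le\chi|\alpha|^2$, we get $\Lambda_K(t\alpha)\le\Lambda_{J'}(t\alpha)\le t^2\tau\chi|\alpha|^2+O(t^3)$. Testing $\Lambda_K(t\alpha)$ with $1+tg$ and letting $t\downarrow0$ gives
\[
2\mu_K(Hg)-\cE_K(g)\le\tau\chi|\alpha|^2 .
\]
Now take $\alpha_z=\mu_K(g\sigma_z)/(\tau\chi)$, which is non-negative by the FKG inequality.

(b) We have
\[
\mu_{J'}(\sigma_z\varphi^2)=\mu_{J'}\big(\sigma_z\psi(\varphi+a)\big)\le2\|\psi\|\le2(\tau\cE_{J'}(\varphi))^{1/2}.
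\]
So $\Lambda_{J'}(t\one_z)\le t^2\tau$ for all $t>0$. By Proposition \ref{prop:FK},
\[
t\mu_W(g^2\sigma_z)\le t^2\tau\mu_W(g^2)+\cE_W(g),
\]
and we optimize over $t$.
\end{proof}

\subsection{A covariance bound for the random-cluster model}

Consider any coupling $K$ on a finite set with a distinguished site $o$. Let $\phi$ be its random-cluster measure, let $\theta_{xy}:=\tanh K_{xy}$, and let $C$ be the cluster of $o$. For an edge $e$ put $\nabla_eF(\omega):=F(\omega\cup\{e\})-F(\omega)$. The next proof uses the path-switching idea of Jerrum and Sinclair \cite{JS93}, which Guo and Jerrum \cite{GJ18} transferred to the random-cluster model.

\begin{lemma}\label{lem:worm}
Suppose that $\nabla_{zz'}F\ge0$ whenever $z'\in C$, with equality if also $z\in C$. Then for every site $y$,
\[
\Cov_\phi\big(F,\one\{y\in C\}\big)\le\sum_{z,z'}\mu_K(\sigma_y\sigma_z)\,\theta_{zz'}\,\phi\big[\nabla_{zz'}F;\ z\notin C,\ z'\in C\big].
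\]
\end{lemma}

\begin{proof}
Let $\cN_{ab}$ be the family of edge sets whose sites of odd degree are $\{a\}\sd\{b\}$. Put $w(\xi):=\prod_{e\in\xi}\theta_e$ and $Z:=\sum_{\xi\in\cN_{oo}}w(\xi)$. For a function $\Psi$ of edge sets, let $\widetilde\Psi(\xi)$ be the mean of $\Psi(\xi\cup A)$, where $A$ contains each edge $e$ independently with probability $\theta_e$. Then, cf.\ \cite{GJ09,ADTW19},
\begin{equation}\label{eq:loop}
\sum_{\xi\in\cN_{ab}}w(\xi)\widetilde\Psi(\xi)=Z\,\phi[\Psi;\ a\leftrightarrow b].
\end{equation}
Indeed, the number of $\xi\in\cN_{ab}$ contained in $\omega$ is a constant times $2^{|\omega|+c(\omega)}\one\{a\leftrightarrow b\}$, where $c(\omega)$ counts the clusters. Each of them gives $\omega$ the weight $\prod_{e\in\omega}\theta_e\prod_{e\notin\omega}(1-\theta_e)$, and $2\theta_e/(1-\theta_e)=e^{2K_e}-1$. In particular, $\cN_{ab}$ has total weight $Z\mu_K(\sigma_a\sigma_b)$.

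For $(\xi_1,\xi_2)\in\cN_{yo}\times\cN_{oo}$, the set $\xi_1\sd\xi_2$ contains a self-avoiding path $y=z_0,\dots,z_r=o$. Choose one by a rule that depends only on $\xi_1\sd\xi_2$, and let $\gamma_l$ be the set of its first $l$ edges. Replacing $(\xi_1,\xi_2)$ by $(\xi_1\sd\gamma_l,\xi_2\sd\gamma_l)$ preserves the symmetric difference and the product of the weights. For $l=r$ this is a bijection onto $\cN_{oo}\times\cN_{yo}$. By \eqref{eq:loop} and telescoping,
\[
Z^2\Cov_\phi\big(F,\one\{y\in C\}\big)=\sum_{\xi_1,\xi_2}w(\xi_1)w(\xi_2)\sum_{l<r}\big[\widetilde F(\xi_1\sd\gamma_l)-\widetilde F(\xi_1\sd\gamma_{l+1})\big].
\]

Consider one term, and put $z:=z_l$, $z':=z_{l+1}$ and $e:=zz'$. The set $\xi_1\sd\gamma_l$ belongs to $\cN_{zo}$, so it connects $z$ to $o$. If it does not contain $e$, the bracket is therefore non-positive, and we drop it.

Otherwise the bracket equals $\widetilde{\nabla_eF}(\zeta_1)$, where $\zeta_1:=\xi_1\sd\gamma_{l+1}\in\cN_{z'o}$. With $\zeta_2:=\xi_2\sd\gamma_l\in\cN_{yz}$ we have $w(\xi_1)w(\xi_2)=\theta_ew(\zeta_1)w(\zeta_2)$. The data $(z,z',\zeta_1,\zeta_2)$ determine $\xi_1\sd\xi_2=\zeta_1\sd\zeta_2\sd\{e\}$, hence the path, the index $l$ and the pair $(\xi_1,\xi_2)$. Since $\widetilde{\nabla_eF}\ge0$ on $\cN_{z'o}$, the whole sum is at most
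\[
\sum_{z,z'}\theta_{zz'}\sum_{\zeta_2\in\cN_{yz}}w(\zeta_2)\sum_{\zeta_1\in\cN_{z'o}}w(\zeta_1)\widetilde{\nabla_{zz'}F}(\zeta_1).
\]
Another application of \eqref{eq:loop} finishes the proof.
\end{proof}

\subsection{Exploration of the clusters}

We decompose variances along a martingale of conditional measures, in the spirit of the localization schemes of \cite{CE22}. Fix an ordering $x_1,\dots,x_n$ of $V$. Let $R_m$ be the union of the $\omega$-clusters of $x_1,\dots,x_m$, with $R_0=\emptyset$. We explore $(\sigma,\omega)$ in $n$ rounds.

Round $m$ is empty if $x_m\in R_{m-1}$. Otherwise it starts with a \emph{root step}, which reveals $\sigma_{x_m}$ and sets $S:=\{x_m\}$. It continues with \emph{edge steps}. Each of these examines, by a fixed rule, a new edge $ay$ with $a\in S$ and $y\notin S\cup R_{m-1}$, and adds $y$ to $S$ if the edge is open. The round ends when no such edge is left.

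Let $\cF_t$ be the information after $t$ steps, kept constant once the exploration has ended. Let $\cG_m$ be the information after round $m$. Let $T$ be the first step after which $|S|=k$, so that $\cL=\{T<\infty\}$.

The product form of the Edwards--Sokal weights identifies the conditional laws. During round $m$, put $U:=V\setminus(S\cup R_{m-1})$. The spins in $U$ and the unexamined edges touching $U$ follow the Edwards--Sokal law on $U\cup\{o\}$, conditioned on $\sigma_o=\sigma_{x_m}$. Here $o$ represents $S$ and parallel edges are merged, so that the coupling $b_z$ between $z\in U$ and $o$ satisfies
\begin{equation}\label{eq:ghost}
0\le b_z\le(J\one_S)_z\le(v\one_S)_z .
\end{equation}
Given $\cG_m$, the spins in $W:=V\setminus R_m$ have law $\mu_W$. If $g$ is viewed as a function of these spins, then \eqref{eq:proj} gives
\begin{equation}\label{eq:energy}
\cE_W(g)\le\sum_{x\notin R_m}\bE\big[(D_xg)^2\,\big|\,\cG_m\big],
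\end{equation}
where $D_x$ refers to $\mu_J$.

For an increasing function $u$, define
\[
N_t:=\bE[u\,|\,\cF_t],\qquad X^m_z:=\one\{z\notin R_m\}\,\bE[u\sigma_z\,|\,\cG_m]\ge0 .
\]
The root step of round $m$ changes $N$ by $\pm X^{m-1}_{x_m}$. The next lemma bounds the edge steps in terms of the vector $X^m$ found at the \emph{end} of the round.

\begin{lemma}\label{lem:step}
Suppose that step $t$ belongs to round $m$ and examines $ay$, with current set $S$. Put
\[
c_t:=\Cov(u,\sigma_y\,|\,\cF_{t-1}),\qquad\kappa_t:=2\Delta\,G\one_y+\Delta\,Gv\one_S .
\]
\begin{enumerate}[(a)]
\item $0\le c_t\le\bE[\langle\kappa_t,X^m\rangle\,|\,\cF_{t-1}]$.
\item $|N_t-N_{t-1}|$ is at most $c_t$ if $ay$ is open, and at most $v_{ay}c_t$ if it is closed. Moreover, $\bE[(N_t-N_{t-1})^2\,|\,\cF_{t-1}]\le\frac12v_{ay}c_t^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\sigma$ by $-\sigma$ and $u$ by $-u(-\,\cdot\,)$ if necessary, assume $\sigma_{x_m}=1$. We work in the conditional system on $U\cup\{o\}$ and denote its expectation by $E$.

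(a) The lower bound is the FKG inequality. Let $F(\omega):=E[u\,|\,\omega]$. For $z\notin C$ and $z'\in C$, opening $zz'$ fixes the sign of the cluster of $z$ to be $+1$. Hence $\nabla_{zz'}F=E[u\sigma_z\,|\,\omega]\ge0$, and Lemma \ref{lem:worm} applies to $F$. Put
\[
\bar X_z:=E[u\sigma_z;\,z\notin C]=\bE[X^m_z\,|\,\cF_{t-1}].
\]
Since $E[\sigma_y]$ is the probability that $y\in C$, and $\sum_{z'}\theta_{zz'}\le\Delta$ for $z\in U$,
\[
c_t=\bar X_y+\Cov\big(F,\one\{y\in C\}\big)\le\bar X_y+\Delta\sum_{z\in U}E[\sigma_y\sigma_z]\,\bar X_z .
\]
The spins in $U$ form a ferromagnet in the field $b\ge0$. By the GHS inequality \cite{GHS70}, their covariances are at most the zero-field ones, hence at most $G$. Integrating this bound in the field gives $E[\sigma_z]\le(Gb)_z$. With \eqref{eq:ghost} we obtain $E[\sigma_y\sigma_z]\le G_{yz}+(Gv\one_S)_z$. Since $G_{yy}=1$ and $\Delta\ge1$, this proves (a).

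(b) Put $p:=1-e^{-2J_{ay}}$. Given the spins, $ay$ is open with probability $p(1+\sigma_y)/2$. Its indicator thus has mean $q\in[p/2,p]$ and covariance $pc_t/2$ with $u$. The increment of $N$ is $pc_t/(2q)$ if the edge is open and $-pc_t/(2(1-q))$ otherwise. Its variance is $p^2c_t^2/(4q(1-q))$. The claims follow from $p/(1-p)=v_{ay}$.
\end{proof}

\subsection{Large clusters, proof of Proposition \ref{prop:large}}

The idea is that tilting by $g^2$ changes each step of the exploration so little that clusters keep an exponential tail up to size $k$.

\begin{proof}[Proof of Proposition \ref{prop:large}]
Normalize $\mu_J(g^2)=1$ and take $u:=g^2$. Let $Y_t:=\sum_x\bE[(D_xg)^2\,|\,\cF_t]$, and let $\rho$ be the first $t\ge0$ with $Y_t>8\lambda_0N_t$. By optional stopping,
\begin{equation}\label{eq:rho}
\bE[g^2;\rho<\infty]=\bE[N_\rho;\rho<\infty]\le\frac{\cE_J(g)}{8\lambda_0}\le\frac18 .
\end{equation}

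Let $t\le\min\{\rho,T\}$ be an edge step of round $m$. Apply Lemma \ref{lem:spin}(b) and \eqref{eq:energy} at the end of this round, and then the Cauchy--Schwarz inequality given $\cF_{t-1}$. For every $z$ this yields
\[
\bE[X^m_z\,|\,\cF_{t-1}]\le2(\tau Y_{t-1}N_{t-1})^{1/2}\le2(8\tau\lambda_0)^{1/2}N_{t-1}.
\]
Since $|S|<k$, the entries of $\kappa_t$ sum to at most $3\Delta^2\chi k$. Lemma \ref{lem:step}(a) therefore gives
\[
c_t\le\varepsilon N_{t-1},\qquad\varepsilon:=17\Delta^2\chi k(\tau\lambda_0)^{1/2}\le\frac{s_0}{2\Delta},
\]
where the last inequality holds by the choice of $\lambda_0$.

Let $A_m$ be the event that $T$ falls in round $m$ and $T\le\rho$. Up to time $T$, this round finds fewer than $k$ open edges, and the numbers $v_{ay}$ of its examined edges sum to at most $k(\Delta-1)$. Its root step at most doubles $N$. By Lemma \ref{lem:step}(b), on $A_m$ we have
\[
N_T\le2e^{\varepsilon\Delta k}\,\bE[g^2\,|\,\cG_{m-1}]\le2e^{s_0k/2}\,\bE[g^2\,|\,\cG_{m-1}].
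\]
By Lemma \ref{lem:tail}, applied in $V\setminus R_{m-1}$, the conditional probability of $A_m$ given $\cG_{m-1}$ is at most $2e^{-s_0k}$. Hence
\[
\sum_{m=1}^n\bE[g^2;A_m]=\sum_{m=1}^n\bE[N_T;A_m]\le4ne^{-s_0k/2}\le\frac18 .
\]
As $\cL\subseteq\{\rho<\infty\}\cup\bigcup_mA_m$, this and \eqref{eq:rho} prove the claim.
\end{proof}

\subsection{Small clusters, proof of Proposition \ref{prop:small}}

Using Lemma \ref{lem:spin}(a) separately in each round would cost a factor $n$. A random ordering reduces this cost to a harmonic sum.

\begin{proof}[Proof of Proposition \ref{prop:small}]
Take $u:=f$. Then $N_0=0$, and the final value of $N$ is $f$. By orthogonality of the increments of the martingale stopped at $T$,
\begin{equation}\label{eq:mart}
\bE[f^2;\cL^c]\le\bE\sum_{t\le T}(N_t-N_{t-1})^2 .
\end{equation}
Define
\[
Q^m_a:=\sum_yv_{ay}(GX^m)_y^2,\qquad\text{so that}\qquad\sum_aQ_a^m\le\Delta\chi^2|X^m|^2 .
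\]
At an edge step $t\le T$ of round $m$ we have $|S|<k$ and $S\subseteq R_m\setminus R_{m-1}$. The Cauchy--Schwarz inequality gives
\[
\langle\kappa_t,X^m\rangle^2\le8\Delta^2(GX^m)_y^2+2\Delta^3k\sum_{a'\in R_m\setminus R_{m-1}}Q^m_{a'} .
\]
Each edge is examined at most once, and the numbers $v_{ay}$ of these steps sum to at most $k\Delta$. The event $\{t\le T\}$, the round of step $t$, its edge and $\kappa_t$ are all $\cF_{t-1}$-measurable. By Lemma \ref{lem:step} and Jensen's inequality, the contribution of round $m$ to \eqref{eq:mart} is therefore at most
\begin{equation}\label{eq:round}
\bE\big[(X^{m-1}_{x_m})^2\big]+5\Delta^4k^2\,\bE\sum_{a\in R_m\setminus R_{m-1}}Q^m_a .
\end{equation}

Now choose the ordering uniformly at random, independently of $(\sigma,\omega)$, and include it in $\bE$. The vector $X^m$ is a function of $R_m$ and the spins in $R_m$. It thus depends on the ordering only through the set $I_m:=\{x_1,\dots,x_m\}$. By Lemma \ref{lem:spin}(a), \eqref{eq:energy} and $I_m\subseteq R_m$,
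\[
\bE|X^m|^2\le\chi\tau\sum_x\bE\big[(D_xf)^2;\ x\notin I_m\big]=\Big(1-\frac mn\Big)\chi\tau\,\cE_J(f).
\]

Given $(\sigma,\omega,I_{m-1})$, the site $x_m$ is uniform on $V\setminus I_{m-1}$. So the first term of \eqref{eq:round} equals $\bE|X^{m-1}|^2/(n-m+1)$, which is at most $\chi\tau\,\cE_J(f)/n$.

Given $(\sigma,\omega,I_m)$, the site $x_m$ is uniform on $I_m$, and $Q^m$ is fixed. A site $a$ lies in $R_m\setminus R_{m-1}$ only if $x_m$ is the unique element of $I_m$ in the cluster of $a$. This has conditional probability at most $1/m$. So the second term of \eqref{eq:round} is at most
\[
\frac{5\Delta^5\chi^2k^2}m\,\bE|X^m|^2\le\frac{5\Delta^5\chi^3k^2}m\,\tau\,\cE_J(f).
\]
Summing over $m=1,\dots,n$ completes the proof.
\end{proof}

\appendix

\section{Increasing eigenfunctions}

The following facts are standard, cf.\ \cite{Na03}.

\begin{lemma}\label{lem:eigen}
Let $K$ be a coupling and $\alpha\ge0$. The principal eigenfunction of $L_K+H_\alpha$ can be chosen positive and increasing. The eigenvalue $\lambda=1/\trel(K)$ of $-L_K$ has an increasing eigenfunction.
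\end{lemma}

\begin{proof}
Each $P_x$ preserves increasing functions, since the conditional probability of $\sigma_x=1$ is increasing in the other spins. For large $c$, the primitive matrix $\sum_xP_x+H_\alpha+c$ therefore preserves positive increasing functions. By the Perron--Frobenius theorem, its normalized powers applied to $1$ converge to the principal eigenfunction.

Increasing functions span all functions. So some increasing $g$ has a non-zero projection $f$ on the $\lambda$-eigenspace. Then $f=\lim_{t\to\infty}e^{\lambda t}e^{tL_K}(g-\mu_K(g))$ is increasing.
\end{proof}

\section{The tail of the cluster size}

Lemma \ref{lem:worm} gives an analogue of the percolation bound of Aizenman and Newman \cite{AN84}. Let $\phi_W$ be the random-cluster measure of $J$ restricted to $W$, and let $C_x$ be the cluster of $x$.

\begin{lemma}\label{lem:tail}
For all $x\in W\subseteq V$ we have $\phi_W[e^{s_0|C_x|}]\le2$.
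\end{lemma}

\begin{proof}
Let $M(s)$ be the maximum of $\phi_W[e^{s|C_x|}]$ over all $x\in W\subseteq V$. It is continuous and increasing, with $M(0)=1$. Apply Lemma \ref{lem:worm} with $o=x$ and $F=e^{s|C_x|}$, where $s\ge0$, and sum over $y\in W$. For $z\notin C_x$ and $z'\in C_x$ we have $\nabla_{zz'}F=F\,(e^{s|C_z|}-1)$. Given $C_x$, the edges inside $W\setminus C_x$ have law $\phi_{W\setminus C_x}$. Using also $\phi_W[|C_x|]\le\chi$, we find
\[
\phi_W\big[|C_x|F\big]\le\chi\,\phi_W[F]+\chi\Delta\,(M(s)-1)\,\phi_W\big[|C_x|F\big].
\]
As long as $M(s)\le1+1/(2\chi\Delta)$, this gives $\frac{d}{ds}\log\phi_W[F]\le2\chi$, and so $M(s)\le e^{2\chi s}$. Since
\[
e^{2\chi s_0}=e^{1/(4\chi\Delta)}<1+\frac1{2\chi\Delta},
\]
continuity shows that the condition holds on all of $[0,s_0]$.
\end{proof}

\begin{thebibliography}{ADTW19}

\bibitem[ADTW19]{ADTW19}
M.~Aizenman, H.~Duminil-Copin, V.~Tassion, and S.~Warzel. Emergent planarity in two-dimensional Ising models with finite-range interactions. {\em Invent. Math.}, 216:661--743, 2019.

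\bibitem[AN84]{AN84}
M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. {\em J. Stat. Phys.}, 36:107--143, 1984.

\bibitem[BD24]{BD24}
R.~Bauerschmidt and B.~Dagallier. Log-Sobolev inequality for near critical Ising models. {\em Comm. Pure Appl. Math.}, 77:2568--2576, 2024.

\bibitem[BKMP05]{BKMP05}
N.~Berger, C.~Kenyon, E.~Mossel, and Y.~Peres. Glauber dynamics on trees and hyperbolic graphs. {\em Probab. Theory Related Fields}, 131:311--340, 2005.

\bibitem[CE22]{CE22}
Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. In {\em Proceedings of FOCS}, 2022.

\bibitem[DSS23]{DSS23}
J.~Ding, J.~Song, and R.~Sun. A new correlation inequality for Ising models with external fields. {\em Probab. Theory Related Fields}, 186:477--492, 2023.

\bibitem[EHL26]{EHL26}
D.~van Engelenburg, L.~Heeney, and M.~Lis. Double cluster swapping for spin models: Pfaffian relations and sharpness. arXiv:2609.01362, 2026.

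\bibitem[Gin70]{Gi70}
J.~Ginibre. General formulation of Griffiths' inequalities. {\em Comm. Math. Phys.}, 16:310--328, 1970.

\bibitem[GHS70]{GHS70}
R.~B. Griffiths, C.~A. Hurst, and S.~Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. {\em J. Math. Phys.}, 11:790--795, 1970.

\bibitem[Gri06]{Gr06}
G.~Grimmett. {\em The Random-Cluster Model}. Springer, 2006.

\bibitem[GJ09]{GJ09}
G.~Grimmett and S.~Janson. Random even graphs. {\em Electron. J. Combin.}, 16:R46, 2009.

\bibitem[GJ18]{GJ18}
H.~Guo and M.~Jerrum. Random cluster dynamics for the Ising model is rapidly mixing. {\em Ann. Appl. Probab.}, 28:1292--1313, 2018.

\bibitem[JS93]{JS93}
M.~Jerrum and A.~Sinclair. Polynomial-time approximation algorithms for the Ising model. {\em SIAM J. Comput.}, 22:1087--1116, 1993.

\bibitem[Kar11]{Ka11}
V.~Kargin. Relaxation time is monotone in temperature in the mean-field Ising model. arXiv:1103.0327, 2011.

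\bibitem[LP17]{LP17}
D.~A. Levin and Y.~Peres. {\em Markov Chains and Mixing Times}. American Mathematical Society, second edition, 2017.

\bibitem[Nac03]{Na03}
\c{S}.~Nacu. Glauber dynamics on the cycle is monotone. {\em Probab. Theory Related Fields}, 127:177--185, 2003.

\bibitem[PW13]{PW13}
Y.~Peres and P.~Winkler. Can extra updates delay mixing? {\em Comm. Math. Phys.}, 323:1007--1016, 2013.

\bibitem[Shi10]{Sh10}
T.~Shirai. A remark on monotonicity for the Glauber dynamics on finite graphs. {\em Proc. Japan Acad. Ser. A}, 86, 2010.

\end{thebibliography}
\end{document}
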